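\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\dhat}{\hat d}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hull}{\operatorname{Hull}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\title[Criteria for Improper Actions]{Separation and Relative Quasi-convexity Criteria for Improper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Einstein, Groves and Ng gave a criterion for relative quasi-convexity in terms of cocompact sub-graphs of generalized fine hyperbolic graphs. We prove such a criterion for an arbitrary action of a relatively hyperbolic group on a connected graph: a subgroup acting cocompactly, with relatively quasi-convex stabilizers, on a connected sub-graph is relatively quasi-convex unless that sub-graph is at least exponentially distorted. The exponential threshold is sharp. For cocompact actions with relatively quasi-convex stabilizers, we determine which relatively quasi-convex subgroups have undistorted cocompact cores. As an application, we show that in any cocompact action of a relatively hyperbolic group on a CAT(0) cube complex, the hyperplane stabilizers are relatively quasi-convex exactly when the vertex stabilizers are. We also construct convex cores and characterize the pairs of Bowditch boundary points that are separated by a hyperplane.
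\end{abstract}

\maketitle

\section{Introduction}

Relative hyperbolicity can be detected by an action on a fine hyperbolic graph \cite{Bow}, and Mart\'inez-Pedroza and Wise \cite{MPW} showed that relative quasi-convexity can be read off from the same action. The actions that come from cubulations are usually not fine. For the relatively geometric actions of \cite{EG20}, whose cell stabilizers are finite or of finite index in a maximal parabolic subgroup, Einstein, Groves and Ng \cite{EGN} overcame this difficulty by introducing \emph{generalized fine} graphs, which become fine once certain finite sub-graphs are collapsed. Sageev's construction also produces actions with large non-parabolic stabilizers, and actions in which the peripheral subgroups are not elliptic. Collapsing finite sub-graphs does not help there.

In this paper we prove criteria that cover all of these actions. Throughout, $(G,\mc P)$ is a relatively hyperbolic pair with $G$ finitely generated, and $H_v$ denotes the stabilizer of $v$ in a subgroup $H$.

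\begin{definition}\label{D:core}
Let $G$ act on a connected graph $\Gamma$ and let $H\le G$. A \textbf{cocompact core} for $H$ is a nonempty connected $H$--invariant sub-graph $Y$ with finitely many $H$--orbits of vertices and edges. Its \textbf{distortion} is
\[\Delta_Y(n)=\sup\{d_Y(u,v):\ u,v\in Y^{(0)},\ d_\Gamma(u,v)\le n\}\in\mathbb N\cup\{\infty\},\]
where $d_Y$ is the path metric of $Y$. The core is \textbf{undistorted} if $\Delta_Y$ is bounded by a linear function.
\end{definition}

The criterion \cite[Theorem 1.2]{EGN} states that a subgroup $H$ with an undistorted cocompact core $Y$ in a generalized fine hyperbolic graph $\Gamma$ is relatively quasi-convex, provided that either $\Gamma$ is fine or $H\cap P^g$ is infinite whenever $Y$ meets the sub-graph associated to the peripheral conjugate $P^g$. (Such cores are called quasi-convex in \cite{EGN}. The word has to be read as including ``undistorted'', as in \cite{MPW}; see Example~\ref{E:dense}.) Our first main result has no hypothesis at all on the action of $G$, and allows any subexponential distortion:

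\begin{restatable}{theorem}{gapthm}\label{T:gap}
Let $(G,\mc P)$ be a relatively hyperbolic pair acting on a connected graph $\Gamma$. There is $\epsilon>0$ with the following property. Suppose $H\le G$ has a cocompact core $Y$ such that $H_v$ is relatively quasi-convex in $(G,\mc P)$ for every vertex $v$ of $Y$. Then either $H$ is relatively quasi-convex in $(G,\mc P)$, or $\Delta_Y(n)\ge 2^{\epsilon n}$ for all sufficiently large $n$.
\end{restatable}

The hypothesis on $H_v$ is automatic in a generalized fine graph. It cannot be dropped in general, since $Y$ might be a single vertex. The exponential bound is attained (Example~\ref{E:fiber}). When $\Gamma$ is a Cayley graph, the theorem contains Hruska's result that undistorted subgroups are relatively quasi-convex \cite[Theorem 1.5]{Hru}, and I.~Kapovich's exponential distortion gap in hyperbolic groups \cite{Kap}. Paths of subexponential distortion in Cayley graphs of relatively hyperbolic groups were studied with Floyd metrics by Gerasimov and Potyagailo \cite{GP}.

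For cocompact actions there is a converse, in which the only obstruction is peripheral:

\begin{restatable}{theorem}{corethm}\label{T:core}
Let $(G,\mc P)$ act cocompactly on a connected graph $\Gamma$ with relatively quasi-convex vertex stabilizers. The following are equivalent for $H\le G$:
\begin{enumerate}
\item $H$ has an undistorted cocompact core $Y$, and $H_v$ is relatively quasi-convex for every vertex $v$ of $Y$;
\item $H$ is relatively quasi-convex, and $H\cap P^g$ has an undistorted cocompact core for all $P\in\mc P$ and $g\in G$.
\end{enumerate}
\end{restatable}

For Cayley graphs this follows from \cite[Theorems 1.4 and 1.5]{Hru}, and for fine graphs with finite edge stabilizers and elliptic peripheral subgroups it is the theorem of \cite{MPW}. Here a subgroup is \textbf{elliptic} if it has a finite orbit of vertices. In particular, the additional condition in \cite[Theorem 1.2]{EGN} is unnecessary, and that criterion is an equivalence:

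\begin{restatable}{cor}{genfinecor}\label{C:genfine}
Let $(G,\mc P)$ act cocompactly on a connected graph $\Gamma$ so that every $P\in\mc P$ is elliptic and every vertex stabilizer is finite or virtually parabolic; for instance, let $\Gamma$ be generalized fine. A subgroup is relatively quasi-convex if and only if it has an undistorted cocompact core in $\Gamma$.
\end{restatable}

In \cite{EGN} the criterion is used to show that hyperplane stabilizers of relatively geometric actions are relatively quasi-convex. Theorem~\ref{T:gap} gives one direction of the following statement about all cocompact cubical actions.

\begin{restatable}{theorem}{hypthm}\label{T:hyp}
Let $(G,\mc P)$ act cocompactly on a CAT(0) cube complex $X$. The hyperplane stabilizers are all relatively quasi-convex if and only if the vertex stabilizers are all relatively quasi-convex. In that case so are all cube stabilizers.
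\end{restatable}

For hyperbolic groups this is a theorem of Groves and Manning \cite[Theorem A]{GM}. Versions of the implication from hyperplanes to vertices for trees appear in \cite{BW,GL}.

Following \cite{HW}, say that $H$ has the \textbf{convex core property} if every compact subset of $X$ lies in a convex $H$--invariant $H$--cocompact sub-complex. A subgroup $H$ is \textbf{full} if each $H\cap P^g$ is finite or of finite index in $P^g$.

\begin{restatable}{theorem}{convthm}\label{T:convex}
Let $(G,\mc P)$ act cocompactly on a CAT(0) cube complex $X$ with relatively quasi-convex vertex stabilizers. The following are equivalent for $H\le G$:
\begin{enumerate}
\item $H$ has the convex core property, and every $H_v$ is relatively quasi-convex;
\item $H$ is relatively quasi-convex, and every $H\cap P^g$ has the convex core property.
\end{enumerate}
If the peripheral subgroups are elliptic and the vertex stabilizers are full, then every relatively quasi-convex subgroup has the convex core property.
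\end{restatable}

For proper actions, see Haglund \cite{Hag}, Sageev--Wise \cite{SW} and Cantrell--Reyes \cite[Proposition A.1]{CR}. For relatively geometric actions, Einstein and Groves proved the convex core property for \emph{full} relatively quasi-convex subgroups \cite[Theorem 1.3]{EG22}. Theorem~\ref{T:convex} removes fullness: in such an action, relative quasi-convexity is equivalent to the convex core property.

The second main result of \cite{EGN} is that the hyperplanes of a relatively geometric action separate any two points of the Bowditch boundary $\partial_{\mc P}G$. We determine which pairs are separated when larger stabilizers are allowed.

\begin{restatable}{theorem}{septhm}\label{T:sep}
Let $(G,\mc P)$ act cocompactly on a CAT(0) cube complex $X$ with relatively quasi-convex vertex stabilizers and elliptic peripheral subgroups.
\begin{enumerate}
\item The halfspaces $\hs,\hs^*$ of a hyperplane $W$ determine, equivariantly, a partition of $\partial_{\mc P}G\setminus\Lambda G_W$ into two possibly empty open sets $\partial\hs$ and $\partial\hs^*$.
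\item Let $\xi\ne\eta$ be points of $\partial_{\mc P}G$, and suppose that both are conical or that the vertex stabilizers are full. There is a halfspace $\hs$ with $\xi\in\partial\hs$ and $\eta\in\partial\hs^*$ if and only if there is no vertex $v$ with $\xi,\eta\in\Lambda G_v$.
\end{enumerate}
\end{restatable}

In a relatively geometric action each $\Lambda G_v$ has at most one point. Passing to the subgroup of $G_W$ that preserves $\hs$ then gives \cite[Theorem 1.4]{EGN}. Part of the proof of Theorem~\ref{T:sep} identifies $\Lambda G_v$ with an intersection of closed halfspaces of the boundary. Haulmark and Manning \cite[Theorem B]{HM} recently proved such a formula for hyperbolic groups, for cube complexes built from cut sets in the boundary.

The idea behind Theorem~\ref{T:gap} comes from the usual proof of the Morse lemma \cite[III.H.1]{BH}, which plays a logarithmic estimate against a point of a geodesic that is as far as possible from $H$; see also \cite{Sis12}. That argument needs points of the geodesic at a controlled distance on both sides of the extremal point. A relative geodesic may have no such points, since it can cross a peripheral coset in one very long step. We find substitutes by projecting a path in the core to that coset.

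\subsection{Outline}
Section~\ref{S:background} collects the facts about relative geodesics that we use. Theorem~\ref{T:gap} is proved in Section~\ref{S:gap}, and Theorem~\ref{T:core} and Corollary~\ref{C:genfine} in Section~\ref{S:core}. In Section~\ref{S:cubes} we turn to cube complexes and prove Theorems~\ref{T:hyp} and~\ref{T:convex}. Section~\ref{S:sep} contains the proof of Theorem~\ref{T:sep}.

\section{Relative Geodesics and Peripheral Projections}\label{S:background}

\subsection{The relative Cayley graph}
As usual, we take the members of the finite collection $\mc P$ to be infinite and finitely generated. Fix a finite symmetric generating set $S$ of $G$ such that $S\cap P$ generates $P$ for each $P\in\mc P$. Let $d$ be the word metric, $B_R$ the closed $R$--ball about $1$, and $N_R(Z)=ZB_R$ the closed $R$--neighborhood of $Z\subseteq G$. \emph{Distances in $G$ are measured with $d$ unless we say otherwise.}

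Let $\hat G$ be the Cayley graph of $G$ with respect to $S\cup\bigcup\mc P$, with metric $\dhat\le d$. It is hyperbolic. We write $[a,b]$ for any geodesic of $\hat G$ from $a$ to $b$, regarded as a sequence of vertices, and call it a \textbf{relative geodesic}. A \textbf{peripheral coset} is a set $C=gP$ with $P\in\mc P$. It is a right coset of its stabilizer $P_C=gPg^{-1}=P^g$. A relative geodesic has at most two vertices in $C$, and if it has two then they are consecutive. Consecutive vertices at distance greater than $1$ lie in a common peripheral coset.

\begin{definition}
A set $A\subseteq G$ is \textbf{$\sigma$--relatively quasi-convex} if every relative geodesic with endpoints in $A$ lies in $N_\sigma(A)$, and \textbf{relatively quasi-convex} if this holds for some $\sigma$.
\end{definition}

For subgroups this is Osin's definition, and it agrees with the other standard ones \cite{Hru}. The intersection of two relatively quasi-convex subgroups is relatively quasi-convex \cite[Theorem 1.2]{Hru}.

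\begin{proposition}[Osin]\label{P:osin}
There are integers $\nu\ge2$ and $\kappa\ge1$ such that:
\begin{enumerate}
\item in a triangle of relative geodesics, each vertex of one side is within distance $\nu$ of a vertex of one of the other two sides;
\item if two points $z,z'$ of a peripheral coset $C$ are joined by a concatenation of at most three relative geodesics, none of which has two vertices in $C$, then $d(z,z')\le\kappa$.
\end{enumerate}
\end{proposition}

The first item is \cite[Theorem 3.26]{Os06}. The second is the bound on isolated components of geodesic polygons \cite[Proposition 3.2]{Os07}, applied to the polygon obtained by adding the edge from $z'$ to $z$.

\begin{lemma}\label{L:thin}
\begin{enumerate}
\item Let $j\ge1$. One side of a polygon of relative geodesics with at most $2^j$ other sides lies in the $j\nu$--neighborhood of those sides.
\item Every vertex of $[u,v]$ is within $\nu\, d(u,v)$ of $u$.
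\item A set at finite Hausdorff distance from a relatively quasi-convex set is relatively quasi-convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by bisection. Item (2) is clear when $d(u,v)\le1$, and follows by induction from $[u,vs]\subseteq N_\nu([u,v]\cup\{vs\})$ for $s\in S$. For (3), apply (1) to a quadrilateral with two short sides, and use (2) on these sides.
\end{proof}

In particular, a finite union of right cosets of a relatively quasi-convex subgroup is relatively quasi-convex. Subsets of peripheral cosets are $0$--relatively quasi-convex, so finite subgroups and virtually parabolic subgroups are relatively quasi-convex.

\subsection{Projections}
A \textbf{projection} of $g\in G$ to a peripheral coset $C$ is a point of $C$ that is $\dhat$--closest to $g$. If a relative geodesic has consecutive vertices $y,y'\in C$, then $y$ is a projection of every vertex up to $y$, and $y'$ is a projection of every vertex from $y'$ on. The next lemma is standard; compare \cite{Sis13}.

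\begin{lemma}\label{L:proj}
Let $z,z'$ be projections of $g,g'$ to $C$. Either $d(z,z')\le\kappa$, or every $[g,g']$ has two vertices in $C$, the first within $\kappa$ of $z$ and the second within $\kappa$ of $z'$.
\end{lemma}

\begin{proof}
The geodesics $[z,g]$ and $[g',z']$ each have one vertex in $C$. If some $[g,g']$ has at most one, then $d(z,z')\le\kappa$ by Proposition~\ref{P:osin}(2). If $[g,g']$ has two, say $y$ and $y'$, apply Proposition~\ref{P:osin}(2) to $[z,g]\cup[g,y]$ and to $[y',g']\cup[g',z']$.
\end{proof}

\begin{lemma}\label{L:cosets}
Let $H\le G$, let $Z$ be a finite union of right cosets of $H$, and let $C$ be a peripheral coset.
\begin{enumerate}
\item For every $R$, the sets $C\cap N_R(Z)$ and $Z\cap N_R(C)$ are finite unions of right cosets of $H\cap P_C$.
\item If $H$ is relatively quasi-convex, then the projections to $C$ of points of $Z$ lie in a bounded neighborhood of $H\cap P_C$.
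\end{enumerate}
\end{lemma}

\begin{proof}
The sets $N_R(Z)$ and $N_R(C)$ are finite unions of right cosets of $H$ and $P_C$ respectively, and $Hx\cap P_Cy$ is empty or a right coset of $H\cap P_C$. This gives (1). For (2), let $Z$ be $\sigma$--relatively quasi-convex and fix a projection $z_0$ of some point of $Z$. By Lemma~\ref{L:proj}, any projection of a point of $Z$ is within $\kappa$ of $z_0$ or within $\sigma+\kappa$ of $Z$. Now apply (1).
\end{proof}

\section{Relative Quasi-convexity from a Cocompact Core}\label{S:gap}

We deduce Theorem~\ref{T:gap} from a statement about subsets of $G$ that involves no action.

\begin{hypotheses}\label{H:graph}
Let $A\subseteq G$ be the vertex set of a connected graph, with path metric $d_A$. Suppose there is $\sigma\ge0$ such that every relative geodesic joining two adjacent vertices of this graph lies in $N_\sigma(A)$. Put
\[\delta_A(n)=\sup\{d_A(a,b):\ a,b\in A,\ d(a,b)\le n\}.\]
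\end{hypotheses}

\begin{proposition}\label{P:gap}
Assume Hypotheses~\ref{H:graph}. If $A$ is not relatively quasi-convex, then for all sufficiently large $n$,
\[\log_2\delta_A(n)\ \ge\ \frac{n}{12\nu^2}-\frac\sigma\nu-5 .\]
\end{proposition}

\begin{proof}
For an integer $L\ge1$, let $D(L)$ be the supremum of $d(x,A)$ over all vertices $x$ of all relative geodesics $[a,b]$ with $a,b\in A$ and $d_A(a,b)\le L$. Then $D(1)\le\sigma$, and $D(L)\le D(L+1)\le D(2L)\le D(L)+\nu$ by Proposition~\ref{P:osin}(1). Hence
\begin{equation}\label{eq:log}
D(L)\le\sigma+\nu\lceil\log_2L\rceil .
\end{equation}
Since $A$ is not relatively quasi-convex, the function $D$ is unbounded. Given $r>(\nu+1)(\sigma+\kappa)+3\nu$, we may therefore fix $L$ so that $D:=D(L)$ satisfies $r\le D\le r+\nu$. Choose $a,b\in A$ with $d_A(a,b)\le L$ and a vertex $x\in[a,b]$ with $d(x,A)=D$. Put $M=2\nu D$.

\medskip
\noindent\textbf{Claim.} \emph{There is $a'\in A$ with $d(x,a')\le3M$ that is joined to $a$ by a concatenation of at most three relative geodesics, all at distance greater than $3\nu$ from $x$.}
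\medskip

If $d(x,a)\le M$, take $a'=a$. Otherwise, travel along $[a,b]$ from $x$ to $a$. Let $p$ be the last vertex with $d(x,p)\le M$, and let $q$ be the next one. The segment $[a,q]$ is at distance greater than $M$ from $x$. It suffices to find $z\in G$ with
\begin{equation}\label{eq:z}
\dhat(q,z)\le1\qquad\text{and}\qquad \nu\,d(z,A)+3\nu<d(x,z)\le2M .
\end{equation}
Indeed, let $a'$ be a point of $A$ closest to $z$. Then $d(x,a')\le3M$, and $[a,q]\cup[q,z]\cup[z,a']$ is as required by Lemma~\ref{L:thin}(2).

\textbf{Case 1: $d(x,q)\le2M$.} Take $z=q$. Then $d(z,A)\le D$ and $d(x,z)>2\nu D>\nu D+3\nu$.

\textbf{Case 2: $d(x,q)>2M$.} Now $d(p,q)>M$, so $p$ and $q$ lie in a peripheral coset $C$. Moreover $q$ is a projection of $a$, and $p$ is a projection of $b$. Let $a=a_0,\dots,a_k=b$ be a path in the graph $A$ with $k\le L$. Choose projections $z_j$ of $a_j$ to $C$, with $z_0=q$ and $z_k=p$. Let $j\ge1$ be the first index with $d(x,z_j)\le2M$, and set $z=z_j$. Only the strict inequality in \eqref{eq:z} needs proof.

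Suppose $d(z_{j-1},z_j)>\kappa$. By Lemma~\ref{L:proj}, $z$ is within $\kappa$ of $[a_{j-1},a_j]$, so $d(z,A)\le\sigma+\kappa$. Since $d(x,A)=D$,
\[d(x,z)\ge D-\sigma-\kappa>\nu(\sigma+\kappa)+3\nu .\]

Suppose instead that $d(z_{j-1},z_j)\le\kappa$. Then $d(x,z)>2M-\kappa$, so $d(z,p)>M-\kappa>\kappa$. By Lemma~\ref{L:proj}, $z$ is within $\kappa$ of $[a_j,b]$. As $d_A(a_j,b)\le L$, we get $d(z,A)\le D+\kappa$. Finally,
\[d(x,z)>4\nu D-\kappa>\nu(D+\kappa)+3\nu .\]
This proves the Claim.

\medskip
By symmetry there is a corresponding point $b'$ for $b$. The two concatenations and $[a',b']$ form a polygon with $[a,b]$ that has at most seven other sides. By Lemma~\ref{L:thin}(1), $x$ is within $3\nu$ of one of those sides, which must be $[a',b']$. In particular $a'\ne b'$, and \eqref{eq:log} gives
\[D-3\nu\le\sigma+\nu\big(\log_2d_A(a',b')+1\big).\]
Since $d(a',b')\le6M\le12\nu(r+\nu)$, we obtain $\log_2\delta_A(12\nu(r+\nu))\ge(r-\sigma)/\nu-4$. Now set $r=n/(12\nu)-\nu$.
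\end{proof}

\gapthm*

\begin{proof}
Fix a vertex $v_0$ of $\Gamma$, and let $\ell\ge1$ satisfy $d_\Gamma(v_0,sv_0)\le\ell$ for all $s\in S$. We show that $\epsilon=1/(13\nu^2\ell)$ works.

Choose a finite sub-graph $F\subseteq Y$ with $HF=Y$, and a vertex $v$ of $F$. Make $H$ into a graph by joining $h$ to $h'$ when $hF$ and $h'F$ share a vertex. Covering each edge of a path in $Y$ by a translate of $F$ shows that this graph is connected, and that
\[d_H(h,h')\le d_Y(hv,h'v)+1.\]
If $h$ and $h'$ are adjacent, then $h^{-1}h'$ lies in one of the finitely many sets $\{k\in H:kf'=f\}$, where $f,f'$ are vertices of $F$. Each of these that is nonempty is a right coset of $H_f$, so its union with $\{1\}$ is a relatively quasi-convex subset of $H$. Hence $A=H$ satisfies Hypotheses~\ref{H:graph} for some $\sigma$.

Since $d_\Gamma(hv,h'v)\le\ell\,d(h,h')+2d_\Gamma(v,v_0)$, we have
\[\delta_H(n)\le\Delta_Y\big(\ell n+2d_\Gamma(v,v_0)\big)+1 .\]
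If $H$ is not relatively quasi-convex, Proposition~\ref{P:gap} now gives
\[\liminf_{n\to\infty}\frac{\log_2\Delta_Y(n)}{n}\ge\frac1{12\nu^2\ell}>\epsilon.\qedhere\]
\end{proof}

The following examples show that the condition on distortion cannot be relaxed to an exponential bound, nor replaced by coarse quasi-convexity.

\begin{example}\label{E:fiber}
Let $G=H\rtimes\mathbb Z$ be the fundamental group of a closed fibered hyperbolic $3$--manifold, with $\mc P=\emptyset$. Let $\Gamma$ be a Cayley graph of $G$ that contains a Cayley graph $Y$ of the fiber subgroup $H$. The stabilizers are trivial and $\Delta_Y$ is bounded by an exponential function, but $H$ is not quasi-convex.
\end{example}

\begin{example}\label{E:dense}
Let $G$ be the figure-eight knot group, $P$ its peripheral subgroup, and $H\cong F_2$ the fiber subgroup. Let $\Gamma$ be the coned-off Cayley graph \cite{Farb} for a generating set containing a basis of $H$; it is fine and hyperbolic. The Cayley graph $Y\subseteq\Gamma$ of $H$ is a cocompact core. Since $G=HP$, the core $Y$ is coarsely dense, so every geodesic of $\Gamma$ lies in a uniform neighborhood of $Y$. Nevertheless $H$ is not relatively quasi-convex: its limit set is $S^2$, and $H\cap P\cong\mathbb Z$ does not act cocompactly on the complement of a point. This issue does not arise in the application to hyperplanes in \cite{EGN}, where the cores are convex.
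\end{example}

\section{Obtaining Undistorted Cores from Relatively Quasi-convex Subgroups}\label{S:core}

In this section we prove Theorem~\ref{T:core}. The main step is to cut a relative geodesic into pieces whose number is controlled by distance in $\Gamma$.

\begin{hypotheses}\label{H:cocompact}
Let $G$ act cocompactly on a connected graph $\Gamma$ with relatively quasi-convex vertex stabilizers. Fix a finite connected sub-graph $F$ with $GF=\Gamma$, a vertex $v_0$ of $F$, and $\ell$ with $d_\Gamma(v_0,sv_0)\le\ell$ for all $s\in S$. Write $\rho(g,g')=d_\Gamma(gv_0,g'v_0)$, so that $\rho\le\ell d$. For a vertex $w$, let $T_w=\{g\in G:w\in gF\}$.
\end{hypotheses}

Each $T_w$ is a finite union of right cosets of $G_w$, and $gT_w=T_{gw}$. Hence there is a $\sigma$ such that every $T_w$ is $\sigma$--relatively quasi-convex. Note that
\begin{equation}\label{eq:Tw}
d(g,T_w)\le R\quad\Longrightarrow\quad w\in gB_RF .
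\end{equation}
In particular the $\rho$--diameter of $N_R(T_w)$ is bounded in terms of $R$.

\begin{lemma}\label{L:cut}
Assume Hypotheses~\ref{H:cocompact}. There is a constant $K$ such that any relative geodesic $[1,h]$, with $\rho(1,h)=n$, can be cut into at most $K(n+1)$ consecutive pieces of two types:
\begin{enumerate}
\item segments with both endpoints in $N_{\sigma+2\nu}(T_w)$ for some vertex $w$;
\item single edges, whose $\rho$--lengths have sum at most $K(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_m$ be the vertices of $[1,h]$, and let $e_i$ be the edge from $y_{i-1}$ to $y_i$. Cover the edges of a geodesic from $v_0$ to $hv_0$ in $\Gamma$ by translates of $F$. This gives $1=x_0,x_1,\dots,x_N=h$, with $N=n+1$, and vertices $w_j$ such that $x_j,x_{j+1}\in T_{w_j}$. Let $y_{t_j}$ be a vertex of $[1,h]$ that is $\dhat$--closest to $x_j$, so $t_0=0$ and $t_N=m$. Observe that $y_{t_j}$ is also $\dhat$--closest to every vertex of $[x_j,y_{t_j}]$.

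Put $L=4\nu+1$ and $J_i=\{j:|t_j-i|\le L\}$. Then
\begin{equation}\label{eq:count}
\sum_{i=1}^m|J_i|\le(2L+1)(N+1).
\end{equation}
The pieces are the edges $e_i$ with $J_i\ne\emptyset$, and the maximal runs of the remaining edges. By \eqref{eq:count}, their number is bounded linearly in $n+1$.

Consider a run from $y_a$ to $y_b$. No $t_j$ lies in $[a+1-L,b+L]$, so there is a $j$ with $t_j<a-4\nu$ and $t_{j+1}>b+4\nu$. Let $y\in\{y_a,y_b\}$. If $y$ were within $2\nu$ of a vertex $u\in[x_j,y_{t_j}]$, then $\dhat(u,y_{t_j})\le2\nu$, and so $\dhat(y,y_{t_j})\le4\nu$, which is false. Likewise $y$ is not within $2\nu$ of $[x_{j+1},y_{t_{j+1}}]$. By Lemma~\ref{L:thin}(1), $y$ is within $2\nu$ of $[x_j,x_{j+1}]\subseteq N_\sigma(T_{w_j})$. So the run is a piece of type (1).

By \eqref{eq:count}, it remains to bound $\rho(y_{i-1},y_i)$ by a constant multiple of $|J_i|+1$. This is clear if $d(y_{i-1},y_i)=1$, so let $y_{i-1},y_i$ lie in a peripheral coset $C$. Choose projections $z_j$ of $x_j$ to $C$. By Lemma~\ref{L:proj}, either $d(z_j,z_{j+1})\le\kappa$ or both points lie in $N_{\sigma+\kappa}(T_{w_j})$. Hence $\rho(z_j,z_{j+1})\le K_0$ for a uniform constant $K_0$.

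If $j\notin J_i$, then $[x_j,y_{t_j}]$ misses $C$, since a vertex $u$ of it in $C$ would satisfy $\dhat(u,y_{t_j})\le\dhat(u,y_i)\le1$ and force $|t_j-i|\le2$. Lemma~\ref{L:proj} therefore gives
\[d(z_j,y_{i-1})\le\kappa\ \text{ if }t_j<i-L\text{ or }j=0,\qquad d(z_j,y_i)\le\kappa\ \text{ if }t_j>i+L\text{ or }j=N.\]
Let $j^-$ be the last index of the first kind; note that $j^-<N$. Let $j^+$ be the first index of the second kind after $j^-$. All indices strictly between them belong to $J_i$. Thus $\rho(y_{i-1},y_i)\le2\ell\kappa+K_0(|J_i|+1)$.
\end{proof}

We will use two simple remarks. First, let $A\le G$ and let $F'$ be a finite connected sub-graph containing $v_0$. Then $AF'$ is an undistorted cocompact core as soon as $v_0$ is joined to each $av_0$ by a path in $AF'$ whose length is bounded linearly in $\rho(1,a)+1$. Second, an undistorted cocompact core for $A$ can be enlarged to contain any finite set of vertices. Indeed, adding the $A$--translates of finitely many paths that start in the core changes it by a bounded amount in its own path metric.

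\corethm*

\begin{proof}
$(2)\Rightarrow(1)$. Every $H_v=H\cap G_v$ is relatively quasi-convex, so we need only find the core. Increase $\sigma$ so that $H$ is $\sigma$--relatively quasi-convex.

Finitely many peripheral cosets $C$ meet $B_\sigma$. For each of them, $H\cap N_\sigma(C)$ is a finite union of right cosets of $H\cap P_C$, by Lemma~\ref{L:cosets}(1). So $H\cap P_C$ has an undistorted cocompact core $Y_C$ that contains $(H\cap N_\sigma(C))v_0$. Choose a finite connected sub-graph $F'$ that contains $B_{2\sigma+2\nu}F$ and is large enough that $Y=HF'$ contains each $Y_C$.

Let $h\in H$, and cut $[1,h]$ as in Lemma~\ref{L:cut}. To each cut point assign an element of $H$ within distance $\sigma$ of it, assigning $1$ and $h$ to themselves. Suppose $k,k'\in H$ are assigned to the endpoints $y,y'$ of a piece.
\begin{itemize}
\item If the piece has type (1), then $kF'\cap k'F'\ne\emptyset$ by \eqref{eq:Tw}.
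\item If $d(y,y')=1$, then $d(k,k')\le2\sigma+1$, and again $kF'\cap k'F'\ne\emptyset$.
\item Otherwise the piece is an edge in a peripheral coset $kC$, where $C$ meets $B_\sigma$. Both $v_0$ and $k^{-1}k'v_0$ lie in $Y_C$, so $d_Y(kv_0,k'v_0)$ is at most a constant multiple of $\rho(k,k')\le\rho(y,y')+2\ell\sigma$.
\end{itemize}
Summing over the pieces bounds $d_Y(v_0,hv_0)$ linearly in $\rho(1,h)+1$, as required.

$(1)\Rightarrow(2)$. The subgroup $H$ is relatively quasi-convex by Theorem~\ref{T:gap}. Fix a peripheral coset $C$, let $A=H\cap P_C$, and let $z$ be a projection of $1$ to $C$. In Hypotheses~\ref{H:cocompact}, take $v_0\in Y$, and take $F$ to contain a finite sub-graph whose $H$--translates cover $Y$.

Let $a\in A$. Since $Y$ is undistorted, there are $1=k_0,\dots,k_N=a$ in $H$ and vertices $w_j$ with $k_j,k_{j+1}\in T_{w_j}$, where $N$ is bounded linearly in $\rho(1,a)+1$. Choose projections $z_j$ of $k_j$ to $C$, with $z_0=z$ and $z_N=az$. By Lemma~\ref{L:cosets}(2) there are $a_j\in A$ with $d(a_j,z_j)\le R$, $a_0=1$ and $a_N=a$, where $R$ does not depend on $a$. By Lemma~\ref{L:proj}, either $d(a_j,a_{j+1})\le2R+\kappa$, or both points are within $R+\sigma+\kappa$ of $T_{w_j}$. Let $F'$ be a finite connected sub-graph containing $B_{2R+\sigma+\kappa}F$. In both cases $a_jF'\cap a_{j+1}F'\ne\emptyset$. Hence $AF'$ is an undistorted cocompact core for $A$.
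\end{proof}

\genfinecor*

\begin{proof}
All subgroups of vertex stabilizers are relatively quasi-convex. A subgroup $A\le P^g$ has a finite orbit of vertices. The $A$--translates of a finite connected sub-graph containing this orbit form a cocompact core of finite diameter in its own metric, and such a core is undistorted. Apply Theorem~\ref{T:core}.
\end{proof}

\section{Stabilizers and Convex Cores in CAT(0) Cube Complexes}\label{S:cubes}

We regard halfspaces of a CAT(0) cube complex as sets of vertices, and write $\mc H(\tau)$ for the set of halfspaces that contain a vertex of the cube $\tau$. We use the following standard facts; see for example \cite{Hag,HW}. A cube $\tau$ lies in the convex hull $\Hull(Z)$ exactly when every $\hs\in\mc H(\tau)$ meets $Z$. The hull of a finite sub-complex is finite. Finitely many pairwise intersecting convex sub-complexes have a common vertex (the Helly property). Hyperplane carriers are convex, and a vertex in the carrier of $W$ lies on exactly one edge dual to $W$.

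\subsection{Halfspaces as subsets of the group}

\begin{hypotheses}\label{H:cube}
Let $G$ act cocompactly on a CAT(0) cube complex $X$. Let $F$ be a finite sub-complex such that $GF=X$ and $sF\cap F\ne\emptyset$ for all $s\in S$. If the peripheral subgroups are elliptic, assume also that $F$ contains a finite orbit of vertices of each $P\in\mc P$. For a hyperplane $W$ with halfspaces $\hs,\hs^*$, put
\[G(\hs)=\{g\in G:\ gF\cap\hs\ne\emptyset\},\qquad E(W)=G(\hs)\cap G(\hs^*).\]
\end{hypotheses}

Any finite sub-complex is contained in such an $F$. We have $G=G(\hs)\cup G(\hs^*)$. An element $g$ lies in $E(W)$ exactly when $g^{-1}W$ is one of the finitely many hyperplanes that separate two vertices of $F$. So $E(W)$ is a nonempty finite union of right cosets of $G_W$.

If $g\in G(\hs)$, $g'\in G(\hs^*)$ and $gF\cap g'F\ne\emptyset$, then $g$ or $g'$ lies in $E(W)$. Therefore \emph{every $S$--path from $G(\hs)$ to $G(\hs^*)$ has a vertex in $E(W)$}. When the peripheral subgroups are elliptic, $\dhat(g,g')\le1$ implies $gF\cap g'F\ne\emptyset$, so the same holds for paths in $\hat G$.

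For $Z\subseteq G$ and a cube $\tau$, the description of hulls gives
\begin{equation}\label{eq:hull}
\tau\subseteq\Hull(ZB_RF)\quad\Longleftrightarrow\quad d(Z,G(\hs))\le R\ \text{ for all }\hs\in\mc H(\tau).
\end{equation}

\begin{lemma}\label{L:halfspace}
Assume Hypotheses~\ref{H:cube}. If the hyperplane stabilizers are relatively quasi-convex, then there is $\sigma$ such that every $G(\hs)$ is $\sigma$--relatively quasi-convex.
\end{lemma}

\begin{proof}
There are finitely many orbits of hyperplanes, so every $E(W)$ is $\sigma_0$--relatively quasi-convex for a single $\sigma_0$. Let $a,b\in G(\hs)$, and suppose $[a,b]\not\subseteq G(\hs)$. Let $[a,y]$ be the longest initial segment contained in $G(\hs)$. The next vertex lies in $G(\hs^*)$. It is either at distance $1$ from $y$, or joined to $y$ by an $S$--path inside a peripheral coset. In both cases there is $a'\in E(W)$ with $\dhat(y,a')\le1$. In the same way we get a terminal segment $[y',b]\subseteq G(\hs)$ and $b'\in E(W)$ with $\dhat(b',y')\le1$. The five geodesics $[a,y]$, $[y,a']$, $[a',b']$, $[b',y']$, $[y',b]$ lie in $N_{\sigma_0}(G(\hs))$. By Lemma~\ref{L:thin}(1), we may take $\sigma=\sigma_0+3\nu$.
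\end{proof}

\begin{lemma}\label{L:vertex}
Assume Hypotheses~\ref{H:cube}. For every vertex $v$ and every $R$, the set $\bigcap_{\hs\ni v}N_R(G(\hs))$ lies in a bounded neighborhood of $G_v$.
\end{lemma}

\begin{proof}
If $x$ lies in this set, then $x^{-1}v$ is a vertex of the finite complex $\Hull(B_RF)$, by \eqref{eq:hull}. The vertex $x^{-1}v$ determines the coset $G_vx$.
\end{proof}

\hypthm*

\begin{proof}
Suppose the vertex stabilizers are relatively quasi-convex, and let $W$ be a hyperplane. The $1$--skeleton of its carrier is an undistorted cocompact core for $G_W$ in $X^{(1)}$. If $v$ is a vertex of the carrier and $v'$ is the other end of the edge at $v$ dual to $W$, then $G_W\cap G_v=G_v\cap G_{v'}$, which is relatively quasi-convex. By Theorem~\ref{T:gap}, so is $G_W$. The stabilizer of a cube contains the intersection of the stabilizers of its vertices with finite index, so it too is relatively quasi-convex.

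Conversely, suppose the hyperplane stabilizers are relatively quasi-convex. Given a vertex $v$, choose $F$ to contain it. Then $G_v\subseteq G(\hs)$ for every $\hs\ni v$. By Lemma~\ref{L:halfspace}, relative geodesics with endpoints in $G_v$ lie in $\bigcap_{\hs\ni v}N_\sigma(G(\hs))$. By Lemma~\ref{L:vertex}, they stay uniformly close to $G_v$.
\end{proof}

\subsection{Convex cores}

\begin{lemma}\label{L:full}
Assume Hypotheses~\ref{H:cube}, with elliptic peripheral subgroups and full vertex stabilizers.
\begin{enumerate}
\item Every hyperplane stabilizer is full.
\item For every $R$ there is $R'$ such that, for every halfspace $\hs$ and peripheral coset $C$, either $\diam(C\cap N_R(G(\hs)))\le R'$ or $C\subseteq N_{R'}(G(\hs))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $G_W\cap P_C$ is infinite, and let $u$ be a vertex with finite $P_C$--orbit. The infinite group $G_W\cap P_C\cap G_u$ fixes the unique vertex $v$ of the carrier of $W$ that is closest to $u$. It therefore fixes the other end $v'$ of the edge at $v$ dual to $W$. By fullness, $G_v\cap G_{v'}\cap P_C$ has finite index in $P_C$, and this group preserves $W$.

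(2) Let $W$ be the hyperplane bounding $\hs$, and suppose $C\not\subseteq G(\hs)$. Then all vertices of $zF$ lie in $\hs^*$ for some $z\in C$. Since $z'F$ meets $zF$ for every $z'\in C$, we get $C\subseteq G(\hs^*)$. Hence $C\cap N_R(G(\hs))=C\cap N_R(E(W))$. Up to translation there are only finitely many pairs $(C,W)$ for which this set is nonempty, as one sees by moving a point of it to $1$. For each pair, Lemma~\ref{L:cosets}(1) and item (1) show that the set is finite or coarsely dense in $C$.
\end{proof}

\convthm*

\begin{proof}
A subgroup $A$ has the convex core property exactly when $\Hull(AF)$ is $A$--cocompact for every $F$ as in Hypotheses~\ref{H:cube}. Fix such an $F$. By Theorem~\ref{T:hyp} and Lemma~\ref{L:halfspace}, the sets $G(\hs)$ are $\sigma$--relatively quasi-convex for some $\sigma$.

$(2)\Rightarrow(1)$. Each $H_v=H\cap G_v$ is relatively quasi-convex. Increase $\sigma$ so that $H$ is $\sigma$--relatively quasi-convex. Let $\tau$ be a cube of $\Hull(HF)$, say $\tau\subseteq gF$. For each $\hs\in\mc H(\tau)$, the set $G(\hs)$ contains $g$ and some $a_\hs\in H$. Choose $h_0\in H$, and let $y$ be the first vertex of $[g,h_0]$ in $N_{\sigma+\nu}(H)$. After translating by an element of $H$, we may assume $y\in B_{\sigma+\nu}$.

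If $y\ne g$, let $x$ be the vertex before $y$. It is not within $\nu$ of $[h_0,a_\hs]$, so it is within $\nu$ of $[g,a_\hs]$. Thus
\[d(x,G(\hs))\le\sigma+\nu\qquad\text{for all }\hs\in\mc H(\tau).\]
If $y=g$ or $d(x,y)=1$, then \eqref{eq:hull} places $\tau$ in the finite complex $\Hull(B_{2\sigma+2\nu+1}F)$.

Otherwise $x$ and $y$ lie in one of the finitely many peripheral cosets $C$ that meet $B_{\sigma+\nu}$, and $x$ is a projection of $g$. Let $z_\hs$ be a projection of $a_\hs$ to $C$. By Lemma~\ref{L:proj}, $z_\hs$ is within $\kappa$ of $x$ or of $[g,a_\hs]$, so $d(z_\hs,G(\hs))\le\sigma+\nu+\kappa$. By Lemma~\ref{L:cosets}(2), $z_\hs$ is uniformly close to $H\cap P_C$. By \eqref{eq:hull},
\[\tau\subseteq\Hull\big((H\cap P_C)B_RF\big)\]
for some $R$ independent of $\tau$. Each of these finitely many hulls is $(H\cap P_C)$--cocompact, so $\Hull(HF)$ has finitely many $H$--orbits of cubes.

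\medskip
For the other two assertions, fix a peripheral coset $C$, a subgroup $A\le P_C$ and a projection $z_1$ of $1$ to $C$. Put $R=\sigma+\kappa+d(1,z_1)$. Let $\tau$ be a cube of $\Hull(AF)$ with $\tau\subseteq gF$, and let $z$ be a projection of $g$ to $C$. For $\hs\in\mc H(\tau)$, choose $a_\hs\in A\cap G(\hs)$. Then $a_\hs z_1$ is a projection of $a_\hs$, and Lemma~\ref{L:proj} gives
\begin{equation}\label{eq:both}
z,\ a_\hs z_1\in C\cap N_R(G(\hs)).
\end{equation}
By \eqref{eq:hull}, it follows that
\begin{equation}\label{eq:near}
d(z,A)\le R''\quad\Longrightarrow\quad\tau\subseteq A\cdot\Hull(B_{R+R''}F).
\end{equation}

$(1)\Rightarrow(2)$. Theorem~\ref{T:gap}, applied to the $1$--skeleton of a convex core, shows that $H$ is relatively quasi-convex. Take $A=H\cap P_C$. Since $\tau$ lies in the $H$--cocompact complex $\Hull(HF)$, we may choose $g$ in a fixed neighborhood of $H$. Lemma~\ref{L:cosets}(2) bounds $d(z,A)$ independently of $\tau$, so $\Hull(AF)$ is $A$--cocompact by \eqref{eq:near}.

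Finally, suppose the peripheral subgroups are elliptic and the vertex stabilizers are full. It suffices to show that every $A\le P_C$ has the convex core property. Let $R'$ be given by Lemma~\ref{L:full}(2), and put $R''=R'+d(1,z_1)$. If the first alternative of that lemma holds for some $\hs\in\mc H(\tau)$, then $d(z,A)\le R''$ by \eqref{eq:both}, and \eqref{eq:near} applies. If not, then $d(z_1,G(\hs))\le R'$ for all $\hs\in\mc H(\tau)$, and $\tau\subseteq\Hull(B_{R''}F)$. Hence $\Hull(AF)$ is $A$--cocompact.
\end{proof}

\section{Separating Points in the Bowditch Boundary by Hyperplanes}\label{S:sep}

We use the compactification $G\sqcup\partial_{\mc P}G$ obtained by applying Bowditch's construction \cite[Sections 8 and 9]{Bow} to the coned-off Cayley graph. It is compact and metrizable, and $G$ is dense. The boundary consists of the \textbf{conical} points, which form the Gromov boundary of $\hat G$, and one \textbf{parabolic} point $\xi_C$ for each peripheral coset $C$. A sequence in $G$ converges to a conical point exactly when it does so in the sense of Gromov in $\hat G$. It converges to $\xi_C$ exactly when its projections to $C$ leave every finite set.

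For $Z\subseteq G$, let $\Lambda Z$ be the set of accumulation points of $Z$ in $\partial_{\mc P}G$. For a subgroup this is the usual limit set. It does not change when $Z$ is replaced by a set at finite Hausdorff distance.

\begin{lemma}\label{L:boundary}
Let $\xi\ne\eta$ be points of $\partial_{\mc P}G$.
\begin{enumerate}
\item If $g_n\to\xi$, $g_n'\to\xi$ and $y_n\in[g_n,g_n']$, then $y_n\to\xi$.
\item There are neighborhoods $U$ of $\xi$ and $V$ of $\eta$, and a number $r$, such that every relative geodesic from $U\cap G$ to $V\cap G$ meets $B_r$.
\item If $\xi$ is conical, there is a sequence $y_k\to\xi$ in $G$ such that each $y_k$ is within $\nu$ of $[1,g]$ for all $g$ sufficiently close to $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For conical $\xi$ this holds in any hyperbolic space. Let $\xi=\xi_C$, and suppose the projections of $y_n$ to $C$ are bounded along a subsequence. By Lemma~\ref{L:proj}, the two halves $[g_n,y_n]$ and $[y_n,g_n']$ each have two vertices in $C$ for some $n$. Then $[g_n,g_n']$ has at least three, which is impossible.

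(2) Otherwise there are $g_n\to\xi$ and $g_n'\to\eta$ with $d(1,[g_n,g_n'])\to\infty$. Suppose one of the points is parabolic, say $\xi=\xi_C$. Along a subsequence the $g_n'$ have a common projection $z$ to $C$, while the projections of $g_n$ leave every finite set. By Lemma~\ref{L:proj}, $[g_n,g_n']$ eventually passes within $\kappa$ of $z$, a contradiction.

If both points are conical, then $\dhat(1,[g_n,g_n'])$ is bounded, while $\dhat(1,[g_m,g_n])$ and $\dhat(1,[g_m',g_n'])$ tend to infinity with $m$ and $n$. So for some $m$ there is $y\in[g_m,g_m']$ at $\dhat$--distance greater than $2\nu$ from $[g_m,g_n]$ and $[g_m',g_n']$ for all $n\ge m$. By Lemma~\ref{L:thin}(1), $d(y,[g_n,g_n'])\le2\nu$ for all $n\ge m$, again a contradiction.

(3) Choose neighborhoods $U_k$ shrinking to $\xi$ such that $\dhat(1,[g,g'])>k+\nu$ for all $g,g'\in U_k\cap G$. Pick $g_k\in U_k\cap G$, and let $y_k\in[1,g_k]$ satisfy $\dhat(1,y_k)=k$. Then $y_k\to\xi$, and Proposition~\ref{P:osin}(1) gives $d(y_k,[1,g])\le\nu$ for all $g\in U_k\cap G$.
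\end{proof}

\begin{hypotheses}\label{H:sep}
Assume Hypotheses~\ref{H:cube}, with relatively quasi-convex vertex stabilizers and elliptic peripheral subgroups. Let $\sigma$ be given by Theorem~\ref{T:hyp} and Lemma~\ref{L:halfspace}. For a halfspace $\hs$, put $\Lambda\hs=\Lambda G(\hs)$ and $\partial\hs=\partial_{\mc P}G\setminus\Lambda\hs^*$.
\end{hypotheses}

\begin{proposition}\label{P:sides}
Assume Hypotheses~\ref{H:sep}. If $W$ has halfspaces $\hs,\hs^*$, then $\Lambda\hs\cup\Lambda\hs^*=\partial_{\mc P}G$ and $\Lambda\hs\cap\Lambda\hs^*=\Lambda G_W$.
\end{proposition}

\begin{proof}
The first equality holds because $G=G(\hs)\cup G(\hs^*)$. The set $\Lambda G_W=\Lambda E(W)$ is contained in both $\Lambda\hs$ and $\Lambda\hs^*$. Conversely, suppose $g_n\in G(\hs)$ and $g_n'\in G(\hs^*)$ both converge to $\xi$. Since the peripheral subgroups are elliptic, $[g_n,g_n']$ has a vertex $y_n\in E(W)$. By Lemma~\ref{L:boundary}(1), $y_n\to\xi$.
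\end{proof}

Thus $\partial\hs$ consists of the points $\xi\notin\Lambda G_W$ such that, for any given vertex $u$, we have $gu\in\hs$ for all $g$ close enough to $\xi$. In particular it does not depend on $F$.

\begin{proposition}\label{P:vertexlimit}
Assume Hypotheses~\ref{H:sep}, and let $v$ be a vertex. Then $\Lambda G_v\subseteq\bigcap_{\hs\ni v}\Lambda\hs$. Every conical point of the intersection lies in $\Lambda G_v$, and equality holds if the vertex stabilizers are full.
\end{proposition}

\begin{proof}
After translating, assume $v\in F$. Then $G_v\subseteq G(\hs)$ for every $\hs\ni v$, which gives the inclusion. Let $\xi$ be a point of the intersection.

\textbf{Case 1: $\xi$ is conical.} Let $y_k$ be as in Lemma~\ref{L:boundary}(3). For each $\hs\ni v$, the set $G(\hs)$ contains $1$ and points arbitrarily close to $\xi$. Hence $d(y_k,G(\hs))\le\sigma+\nu$ for all $k$. By Lemma~\ref{L:vertex}, the $y_k$ stay a bounded distance from $G_v$, so $\xi\in\Lambda G_v$.

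\textbf{Case 2: $\xi=\xi_C$, and the vertex stabilizers are full.} Let $u$ be a vertex with finite $P_C$--orbit, so that $\xi\in\Lambda G_u$. Let $W$ be a hyperplane that separates $u$ from $v$. Then $\xi$ lies in $\Lambda\hs$ for both halfspaces $\hs$ of $W$, so $\xi\in\Lambda G_W$ by Proposition~\ref{P:sides}. The projections of $G_W$ to $C$ are therefore unbounded, and $G_W\cap P_C$ is infinite by Lemma~\ref{L:cosets}(2). By Lemma~\ref{L:full}(1) it has finite index in $P_C$. So a finite index subgroup of $P_C$ fixes $u$ and preserves each of the finitely many hyperplanes that separate $u$ from $v$. This subgroup fixes $v$, and hence $\xi\in\Lambda G_v$.
\end{proof}

\septhm*

\begin{proof}
Item (1) follows from Proposition~\ref{P:sides} and the identity $gG(\hs)=G(g\hs)$.

For (2), call a halfspace $\hs$ \emph{good} if $\xi,\eta\in\Lambda\hs$. By Proposition~\ref{P:sides}, the points $\xi$ and $\eta$ lie in different members of the pair $\partial\hs,\partial\hs^*$ exactly when neither $\hs$ nor $\hs^*$ is good. If $\xi,\eta\in\Lambda G_v$, then every halfspace containing $v$ is good by Proposition~\ref{P:vertexlimit}, so no hyperplane separates the two points.

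Conversely, suppose that every hyperplane has a good halfspace. Call $\hs$ \emph{forced} if $\hs^*$ is not good. Forced halfspaces are good. Any two forced halfspaces $\hs_1,\hs_2$ intersect, since otherwise $\hs_1\subseteq\hs_2^*$ and $\hs_2^*$ would be good.

Let $r$ be given by Lemma~\ref{L:boundary}(2). If $\hs$ is good, then some relative geodesic with endpoints in $G(\hs)$ meets $B_r$, so $d(1,G(\hs))\le r+\sigma$. Hence every forced halfspace meets the finite convex sub-complex $Z=\Hull(B_{r+\sigma}F)$. The forced halfspaces cut out only finitely many distinct subsets of $Z^{(0)}$, so the Helly property gives a vertex $v$ of $Z$ that lies in all of them.

Every halfspace containing $v$ is good, because otherwise its complement would be forced. Thus $\xi,\eta\in\bigcap_{\hs\ni v}\Lambda\hs$, and Proposition~\ref{P:vertexlimit} gives $\xi,\eta\in\Lambda G_v$.
\end{proof}

\end{document}
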